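\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ST}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\we}{\mathtt w}
\newcommand{\nn}{\mathsf n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tK}{\mathtt K}

\title{\bf A Lagrangian construction of quasi-periodic\\
vortex patches near Kirchhoff ellipses}
\author{Claude}
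\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short, self-contained proof of the theorem of Berti, Hassainia and
Masmoudi on time quasi-periodic vortex patches of the planar Euler equations
near Kirchhoff ellipses. The boundary is parametrized by fluid particles, so
that the linearized equation is triangular and its transport part has constant
coefficients. The zero normal frequency is handled by reversibility and by
non-resonance conditions on determinants, with no symplectic reduction. A single
Newton iteration in analytic functions then gives the result. The patches we
obtain are real analytic, and the frame rotates exactly at the Kirchhoff angular
velocity.

\tableofcontents

\section{Introduction and main result}

A vortex patch is a solution of the Euler equations in the plane,
\begin{equation}\label{euler}
\pa_t\boldsymbol\omega+\nabla^\perp\psi\cdot\nabla\boldsymbol\omega=0\,,
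\qquad \Delta\psi=\boldsymbol\omega\,,
\end{equation}
whose vorticity is the characteristic function of a moving bounded domain.
Kirchhoff \cite{Kir} found that an ellipse of aspect ratio $\g>1$ rotates
rigidly with angular velocity $\Omega_\g:=\g/(1+\g)^2$, and Love \cite{Love}
computed its linear oscillations. Berti, Hassainia and Masmoudi \cite{BHM}
showed that, for most $\g$, finite superpositions of these oscillations survive
in the nonlinear equation. The purpose of this paper is to give a simpler proof
of their result, whose informal version reads as follows.

\begin{theorem}\label{thm0}{\bf (Quasi-periodic patches)}
Let $[\g_1,\g_2]\subset(1,\infty)$ and $\nu\ge1$. For all $\g$ in a subset of
$[\g_1,\g_2]$ whose measure tends to $\g_2-\g_1$ as the amplitude tends to zero,
\eqref{euler} has a vortex patch solution near the ellipse of aspect ratio $\g$
which, in the frame rotating with angular velocity $\Omega_\g$, is
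quasi-periodic with a Diophantine frequency vector in $\R^\nu$.
\end{theorem}

\noindent{\bf Notation.} For $x,y\in\C^2$ we put $x\cdot y=x_1y_1+x_2y_2$,
$x\wedge y=x_1y_2-x_2y_1$ and $Jx=(-x_2,x_1)$. We write $\T=\R/2\pi\Z$ and
$e_j=e^{\ii j\theta}$. A prime always means $\pa_\theta$.

\subsection{Contour dynamics equation}

To a closed curve $y:\T\to\R^2$ we associate the operator
\[
P_yf(\theta):=\frac1{4\pi}\int_\T
\ln|y(\theta)-y(\vartheta)|^2\,f(\vartheta)\,d\vartheta\,.
\]
If $y$ is the positively oriented boundary of a patch, the fluid velocity on it
is $-P_yy'$, by Green's formula. The patch bounded by $e^{\Omega tJ}y(t,\cdot)$
therefore solves \eqref{euler} when
\begin{equation}\label{CD}
\big(\pa_ty+\Omega Jy+P_yy'\big)\wedge y'=0\,,
\end{equation}
see \cite[Chapter 8]{MB}. This equation is invariant under time-dependent
reparametrizations and under dilations of $y$. Following \cite{BHM}, we describe
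curves near the ellipse by
\[
y=(1+2\xi)^{\frac12}\,\we\,,\qquad
\we(\theta):=(\g^{\frac12}\cos\theta,\ \g^{-\frac12}\sin\theta)\,.
\]
Since $\we(\theta)\wedge\we(\vartheta)=\sin(\vartheta-\theta)$ and
$Jy\wedge y'=-y\cdot y'$, equation \eqref{CD} then becomes
\begin{equation}\label{radial}
\begin{aligned}
\pa_t\xi={}&\frac\Omega2\,\pa_\theta\big(|\we|^2(1+2\xi)\big)\\
&+\frac1{4\pi}\int_\T\ln|y(\theta)-y(\vartheta)|^2\,\pa^2_{\theta\vartheta}
\Big[(1+2\xi(\theta))^{\frac12}(1+2\xi(\vartheta))^{\frac12}
\sin(\vartheta-\theta)\Big]d\vartheta\,.
\end{aligned}
\end{equation}

\subsection{Main result}

Put $\kappa:=(\g-1)/(\g+1)$, so that $\Omega_\g=(1-\kappa^2)/4$, and
\[
\mu_n^\pm:=n\Omega_\g-\tfrac12\pm\tfrac12\kappa^n\,,\qquad n\ge1\,.
\]
Both sequences increase strictly with $n$, since
$\mu^\pm_{n+1}-\mu_n^\pm=\frac14(1-\kappa)(1+\kappa\mp2\kappa^n)$, and
\begin{equation}\label{mu12}
\mu_1^\pm=-\tfrac14(1\mp\kappa)^2\,,\qquad \mu_2^+=0\,,\qquad
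\mu_2^-=-\kappa^2\,.
\end{equation}
As $\g$ goes from $1$ to $\infty$, $\mu_n^-$ decreases from $(n-2)/4$ to $-1$.
For $n\ge3$ it thus has a unique zero $\underline\g_n$, and
$3=\underline\g_3<\underline\g_4<\dots\to\infty$. We set $\underline\g_2:=1$ and
fix $\bar n\ge2$ and an interval
\[
I=[\g_1,\g_2]\subset(\underline\g_{\bar n},\underline\g_{\bar n+1})\,,
\qquad \g_1<\g_2\,.
\]
On $I$ we have
\begin{equation}\label{signs}
\mu_n^-<0\quad(1\le n\le\bar n)\,,\qquad
\mu_n^+\ge0\quad(n\ge2)\,,\qquad
\mu_n^\pm>0\quad(n>\bar n)\,.
\end{equation}
For $n>\bar n$ let $\Omega_n:=(\mu_n^+\mu_n^-)^{1/2}$ and
$M_n:=(\mu_n^+/\mu_n^-)^{1/4}$.

\begin{theorem}\label{thm}{\bf (Quasi-periodic patches, precise form)}
Let $\ST\subset\{\bar n+1,\bar n+2,\dots\}$ be a set with $\nu$ elements,
$1\le\nu<\infty$. There are $\e_0,c,\tau>0$ with the following property. For
every $\vec a=(a_n)_{n\in\ST}$ with $a_n>0$ and $\e:=|\vec a|\le\e_0$ there is a
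compact set $\cG\subset I$ with $|I\setminus\cG|\le\e^c$ such that, for each
$\g\in\cG$, there exist:
\begin{enumerate}
\item[(a)] a vector $\widetilde\omega\in\R^\ST$ with
$|\widetilde\omega_n-\Omega_n(\g)|\le\e^c$ and
$|\widetilde\omega\cdot\ell|\ge\e|\ell|^{-\tau}$ for all
$\ell\in\Z^\nu\setminus\{0\}$;
\item[(b)] a real analytic function $\xi$ on $\T^\nu\times\T$, even in
$(\ph,\theta)$ and with zero average in $\theta$, such that
$\xi(\widetilde\omega t,\theta)$ solves \eqref{radial} with $\Omega=\Omega_\g$,
and
\[
\xi(\ph,\theta)=\sum_{n\in\ST}a_n\big(M_n\cos\ph_n\cos n\theta
+M_n^{-1}\sin\ph_n\sin n\theta\big)+{\rm r}(\ph,\theta)\,,
\]
where $\|{\rm r}\|_{H^s(\T^{\nu+1})}\le C_s\e^{1+c}$ for every $s\ge0$.
\end{enumerate}
\end{theorem}

We add three comments.
\begin{enumerate}
\item {\sc Comparison.} Theorem \ref{thm} contains the main theorem of
\cite{BHM}. There the solution has finite Sobolev regularity and
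$\Omega=\Omega_\g+\mu$, with $\mu\to0$ as $\vec a\to0$. Here the solution is
analytic and $\mu=0$.
\item {\sc Amplitudes.} The estimates are uniform in the ratios $a_n/|\vec a|$.
An amplitude that is very small compared with $\e$ is raised slightly, and the
change goes into ${\rm r}$; see \eqref{bn}. All the $\nu$ modes are really
excited, by \eqref{xifinal}.
\item {\sc Prerequisites.} No KAM or Nash--Moser theorem, and no lemma of
\cite{BHM}, is used. Everything after equation \eqref{CD} is proved here.
\end{enumerate}

\noindent{\it Related literature.}
To our knowledge the only previous proof is that of \cite{BHM}; see also the
surveys \cite{Berti,Garcia}. It starts from the Hamiltonian form of
\eqref{radial} and removes the degenerate mode $n=2$ by a symplectic
rectification of the angular momentum. It then runs a Nash--Moser iteration,
whose linear step needs an isotropic correction of the torus and two further KAM
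schemes, one for the transport and one for the smoothing remainder. A similar
Nash--Moser and reducibility strategy gives quasi-periodic patches in other
settings \cite{HHM,HR,HHR}.

From \cite{BHM} we take the observation that the nonlocal term of the linearized
equation is a constant multiple of the Hilbert transform plus a smooth kernel,
and the Taylor expansion behind Lemma \ref{lem:indep}. Our other tools also have
a history. Lagrangian contour dynamics goes back to \cite{ZHR}. Adjusting
frequencies as counterterms is due to Moser \cite{Moser}, and the use of
approximate inverses to Zehnder \cite{Zeh}. Solving directly for the embedding
is the parametrization method \cite{LGJV}; in finite dimension, Newton schemes
for an elliptic torus and its normal frame appear in \cite{LV,CFH}. That a
reversible system tolerates a singular Floquet matrix, under a condition on its
kernel, is known in finite dimension \cite{BCHV}. Non-resonance conditions for
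matrix blocks are used in the study of multiple or zero normal frequencies
\cite{You,WY}. The measure estimate follows the degenerate KAM theory of
\cite{Russ,BBM}.

\subsection{Ideas of proof and plan of the paper}

{\bf Lagrangian parametrization.} We solve the full vector equation for the
boundary particles, asking that they move linearly on a torus $\T^\nu\times\T$.
The normal component of a variation then obeys a closed equation whose transport
part already has constant coefficients. The tangential component follows from a
scalar cohomological equation (Section \ref{sec:lin}).

\smallskip\noindent
{\bf The degenerate mode.} The modes $n\le\bar n$ and $n\in\ST$ form one finite
block, which we never diagonalize (Section \ref{sec:ell}). Its eigenvalues may
be irregular functions of $\g$, but we only need determinants, which are
polynomial in its entries (Section \ref{sec:trans}). What remains is the time
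average of the equation in this block. By reversibility it has only sine
components. Those with $n\in\ST$ are removed by changing the frequencies, and
those with $n\le\bar n$ by using $\mu_n^-\ne0$. The vanishing of $\mu_2^+$ is
harmless, because this coefficient is never inverted.

\smallskip\noindent
{\bf One iteration.} Each step improves both the curve and a frame that reduces
the linearized operator (Section \ref{sec:step}). Functions and kernels are
analytic, so a step involves very few divisors. The resonant sets of different
steps can then simply be added up (Section \ref{sec:end}).

\smallskip\noindent
{\bf Constants.} The letter $C$ denotes constants that depend only on $I$ and
$\ST$. In particular they do not depend on $\g$, on $\vec a$ or on the step of
the iteration.

\section{The Lagrangian equation and its linearization}\label{sec:lin}

We look for $w:\T^\nu\times\T\to\R^2$, $\omega\in\R^\nu$ and $m\in\R$ such that
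\begin{equation}\label{F}
F(w,\omega,m):=Dw+\Omega_\g Jw+\cP(w)=0\,,\qquad
D:=\omega\cdot\pa_\ph+m\pa_\theta\,,\quad \cP(w):=P_ww'\,.
\end{equation}
Here $\ph=(\ph_n)_{n\in\ST}$ is a parameter in $P_w$. If \eqref{F} holds, then
$y(t,\theta)=w(\omega t,\theta)$ solves \eqref{CD} with $\Omega=\Omega_\g$.

\subsection{Analytic setting and symmetries}

We shall let $\g$ be complex. By \eqref{signs} there are $\rho<1$ and a bounded
connected complex neighborhood $\cO$ of $I$ on which $|\kappa|\le\rho$,
$|\mu_n^-|\ge1/C$ for $n\le\bar n$, and ${\rm Re}\,\mu_n^\pm\ge n/C$ for
$n>\bar n$. Thus $\Omega_n$ and $M_n$ are holomorphic on $\cO$, and
\begin{equation}\label{asym}
|\Omega_n-n\Omega_\g+\tfrac12|+|M_n^{\pm1}-1|\le C\rho^n\,,\qquad n>\bar n\,.
\end{equation}
Fix $\sigma\in(0,1)$ with $\rho e^{6\sigma}<1$. For a function on a torus, with
Fourier coefficients $f_k$, and for $0\le s\le3\sigma$, put
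\[
\|f\|_s:=\sum_k|f_k|e^{s|k|}\,,\qquad
\|f\|_{s,2}:=\sum_k(1+|k|)^2|f_k|e^{s|k|}\,,
\]
where $|k|$ is the $\ell^1$ norm. Both are algebra norms. An \emph{integral
operator} $Kf=\frac1{2\pi}\int K(\ph,\theta,\vartheta)f(\ph,\vartheta)\,
d\vartheta$ is given the norms of its kernel on $\T^{\nu+2}$. These norms are
submultiplicative under composition, and
\[
\|Kf\|_s\le\|K\|_s\|f\|_s\,,\qquad
\|[D,K]\|_s\le(|\omega|+|m|)\|K\|_{s,2}\,.
\]
Let $\Pi_N$ keep the Fourier modes with $|\ell|\le N$ in $\ph$ and with indices
in $[-N,N]$ in $\theta$ and $\vartheta$, and let $\Pi_N^\perp=\Id-\Pi_N$. For
functions and kernels alike,
\begin{equation}\label{smooth}
\|f\|_{s-d,2}\le Cd^{-2}\|f\|_s\,,\qquad
\|\Pi_N^\perp f\|_{s-d}\le e^{-Nd}\|f\|_s\,,\qquad 0<d\le s\,.
\end{equation}
For complex curves, $|x|^2$ in the definition of $P_w$ means $x\cdot x$.

\begin{lemma}\label{lem:an}{\bf (Analyticity)}
There is $c_0>0$ such that, for $\g\in\cO$ and $s\le3\sigma$, the functions
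$\cP(w)$ and $\nn:=w/(w\wedge w')$ and the integral operator
$R_w:=\pa_\theta(P_w-P_\we)$ depend holomorphically on $(\g,w)$ for
$\|w-\we\|_{s,2}<2c_0$, with norms $\|\cdot\|_s$ bounded by $C$. Moreover
$P_\we1$ is constant,
\begin{equation}\label{P0}
P_\we e_j=-\frac1{2|j|}\big(e_j+\kappa^{|j|}e_{-j}\big)\quad(j\ne0)\,,
\qquad\text{and}\qquad F(\we,\omega,\Omega_\g)=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\check w:=(w(\theta)-w(\vartheta))/(e^{\ii\theta}-e^{\ii\vartheta})$. Then
\[
|w(\theta)-w(\vartheta)|^2=|e^{\ii\theta}-e^{\ii\vartheta}|^2\,\Gamma_w\,,
\qquad \Gamma_w:=-e^{\ii(\theta+\vartheta)}\,\check w\cdot\check w\,.
\]
The divided difference $\check e_j$ is a sum of $|j|$ terms
$\pm e^{\ii(j_1\theta+j_2\vartheta)}$ with $|j_1|+|j_2|\le|j|+1$. Hence
$\|\check w\|_s+\|\pa_\theta\check w\|_s\le C\|w\|_{s,2}$.

For real $\g$, identify $\R^2$ with $\C$. Then
$\we=(1-\kappa^2)^{-1/2}(e_1+\kappa e_{-1})$, and so
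\[
\Gamma_\we=(1-\kappa^2)^{-1}\big(1-\kappa e^{\ii(\theta+\vartheta)}\big)
\big(1-\kappa e^{-\ii(\theta+\vartheta)}\big)\,.
\]
This formula persists on $\cO$. Since $\rho e^{6\sigma}<1$, the functions
$1/\Gamma_\we$ and $\ln\Gamma_\we$ are bounded in $\|\cdot\|_{3\sigma,2}$. The
logarithmic series now shows that $\ln(\Gamma_w/\Gamma_\we)$ and its
$\theta$-derivative are holomorphic and bounded in $\|\cdot\|_s$ for $w$ near
$\we$. Up to a constant factor these are the kernels of $P_w-P_\we$ and $R_w$.
The expansion
\[
\ln|\we(\theta)-\we(\vartheta)|^2=-\ln(1-\kappa^2)-\sum_{j\neq0}\frac1{|j|}
\big(e^{\ii j(\theta-\vartheta)}+\kappa^{|j|}e^{\ii j(\theta+\vartheta)}\big)
\]
gives the formulas for $P_\we$, which is therefore bounded in $\|\cdot\|_s$.
This proves the claims on $\cP$ and $R_w$. The claim on $\nn$ follows from
$\we\wedge\we'=1$.

Finally, for real $\g$ and in complex notation, \eqref{P0} gives
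$P_\we\we'=-2\ii\Omega_\g(1-\kappa^2)^{-1/2}e_1=-\Omega_\g(\we'+\ii\we)$. So
$F(\we,\omega,\Omega_\g)=0$ on $I$, and hence on $\cO$.
\end{proof}

By Cauchy's estimates, the first two differentials of these maps are bounded for
$\|w-\we\|_{s,2}\le c_0$.

\smallskip\noindent
{\bf Reversibility.} The parity of a scalar function always refers to
$(\ph,\theta)\mapsto(-\ph,-\theta)$. We call a vector function \emph{even} if
its first component is even and its second is odd, and \emph{odd} in the
opposite case. The wedge product of two vectors is odd if they have the same
parity, and even if they have opposite parities. If $w$ is even, then $P_w$
preserves parity, $\nn$ is even, and $w'$, $\pa_{\ph_n}w$, $Jw$ and $F$ are odd.

\subsection{Linearization at any curve}

We write $dF$ for the differential in $w$, and we set
\[
L:=D+\pa_\theta P_w=D+\pa_\theta P_\we+R_w\,.
\]

\begin{lemma}\label{lem:tri}{\bf (Triangular structure)}
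For every vector function $V$ and every scalar function $f$,
\begin{equation}\label{tri}
dF[V]\wedge w'=L(V\wedge w')+F'\wedge V\,,\qquad dF[fw']=(Df)\,w'+fF'\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=w(\theta)-w(\vartheta)$ and $v=V(\theta)-V(\vartheta)$. Differentiate
$\cP$ and integrate by parts the term containing
$V'(\vartheta)=-\pa_\vartheta v$. This gives
\[
d\cP[V]=\frac1{2\pi}\int_\T
\frac{(x\cdot v)\,w'(\vartheta)-(x\cdot w'(\vartheta))\,v}{x\cdot x}\,d\vartheta
=\frac1{2\pi}\int_\T\frac{v\wedge w'(\vartheta)}{x\cdot x}\,Jx\,d\vartheta\,.
\]
We have $Jx\wedge w'(\theta)=-x\cdot w'(\theta)$, and $\pa_\theta P_w$ has the
principal value kernel $x\cdot w'(\theta)/(2\pi\,x\cdot x)$. Therefore
\[
d\cP[V]\wedge w'=\pa_\theta P_w(V\wedge w')-V\wedge\cP(w)'\,.
\]
Adding
$(DV+\Omega_\g JV)\wedge w'=D(V\wedge w')-V\wedge(Dw'+\Omega_\g Jw')$
yields the first identity. If $V=fw'$, then
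$v\wedge w'(\vartheta)=f(\theta)\,w'(\theta)\wedge w'(\vartheta)$. Hence
$d\cP[fw']=f\,d\cP[w']=f\,\cP(w)'$, the last equality because $\cP$ commutes
with translations in $\theta$. The second identity follows.
\end{proof}

Given scalar functions $q,f$ and increments $\hat\omega,\hat m$, put
\begin{equation}\label{VG}
V:=q\nn+fw'\,,\qquad \hat D:=\hat\omega\cdot\pa_\ph+\hat m\pa_\theta\,,\qquad
G:=F+dF[q\nn]+\hat\omega\cdot\pa_\ph w\,.
\end{equation}
Since $\nn\wedge w'=1$, we have $G=(G\wedge w')\nn+(\nn\wedge G)w'$. Lemma
\ref{lem:tri} then gives the formula on which the iteration rests:
\begin{equation}\label{key}
\begin{aligned}
F(w+V,\omega+\hat\omega,m+\hat m)={}&
\big(Lq+(F+\hat\omega\cdot\pa_\ph w)\wedge w'\big)\,\nn
+\big(Df+\hat m+\nn\wedge G\big)\,w'\\
&+q\,(F'\wedge\nn)\,\nn+fF'+\hat DV+\mathcal R\,.
\end{aligned}
\end{equation}
Here $\mathcal R:=\cP(w+V)-\cP(w)-d\cP[V]$ satisfies
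$\|\mathcal R\|_s\le C\|V\|_{s,2}^2$, provided $w$ and $w+V$ lie within $c_0$ of
$\we$ in the norm $\|\cdot\|_{s,2}$.

\section{Linearized operator at the ellipse}\label{sec:ell}

Let $\omega^0:=(\Omega_n)_{n\in\ST}$. At $(\we,\omega^0,\Omega_\g)$ the operator
$L$ is $L^0=\omega^0\cdot\pa_\ph+A$, with
$A:=\Omega_\g\pa_\theta+\pa_\theta P_\we$. By Lemma \ref{lem:an},
\begin{equation}\label{A}
A1=0\,,\qquad A\cos n\theta=-\mu_n^-\sin n\theta\,,\qquad
A\sin n\theta=\mu_n^+\cos n\theta\,.
\end{equation}
For $n>\bar n$ the functions
$v_{\pm n}:=M_n\cos n\theta\pm\ii M_n^{-1}\sin n\theta$ thus satisfy
$Av_{\pm n}=\pm\ii\Omega_nv_{\pm n}$. Define a $\ph$-dependent operator $U^0$ by
\[
U^0e_{\pm n}:=
\begin{cases}
e_{\pm n}&\text{if }0\le n\le\bar n\,,\\
e^{\mp\ii\ph_n}v_{\pm n}&\text{if }n\in\ST\,,\\
v_{\pm n}&\text{otherwise}\,.
\end{cases}
\]
It preserves parity and is real for real $\g$. By \eqref{asym},
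$\|(U^0)^{\pm1}-\Id\|_{3\sigma,2}\le C$.

We group the Fourier modes in $\theta$ into \emph{blocks}, labelled by
$\mathbb J:=\{0\}\cup\{j\in\Z:|j|>\bar n,\ |j|\notin\ST\}$:
\[
E_0:={\rm span}\{e_j:\ |j|\le\bar n\ \text{or}\ |j|\in\ST\}\,,\qquad
E_j:=\C e_j\quad(j\in\mathbb J\setminus\{0\})\,.
\]
With the convention $\Omega_{-n}:=-\Omega_n$ we obtain
\begin{equation}\label{Lambda0}
(U^0)^{-1}L^0U^0=\omega^0\cdot\pa_\ph+\Lambda^0\,,\qquad
\Lambda^0e_j:=
\begin{cases}
Ae_j&\text{if }|j|\le\bar n\,,\\
0&\text{if }|j|\in\ST\,,\\
\ii\Omega_je_j&\text{otherwise}\,.
\end{cases}
\end{equation}
The eigenvalues of $\Lambda^0$ on $E_0$ are $0$ and
$\pm(-\mu_n^+\mu_n^-)^{1/2}$ for $1\le n\le\bar n$. By \eqref{mu12} and
\eqref{signs}, for $\g\in I$,
\begin{equation}\label{spec}
\text{each eigenvalue of $\Lambda^0|_{E_0}$ is real or equals }
\pm\ii\Omega_\g\,.
\end{equation}

\noindent{\bf Normal forms.} A \emph{normal form} is a triple $X=(\omega,m,Z)$,
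where $Z$ is an operator that is independent of $\ph$ and leaves each block
invariant. We put $|X|:=|\omega|+|m|+\sup|Z_{j_1j_2}|$, the supremum being over
the entries in the basis $(e_j)$, and
\[
X^0:=(\omega^0,\Omega_\g,0)\,,\qquad
\Lambda:=\Lambda^0+(m-\Omega_\g)\pa_\theta+Z\,,\qquad
\Lambda_j:=\Lambda|_{E_j}\,,\qquad
\cN:=\omega\cdot\pa_\ph+\Lambda\,.
\]
We shall have to invert $D$, $\cN$ and $[\cN,\cdot\,]$. In Fourier series they
split into the following linear maps of bounded dimension, where
$\ell\in\Z^\nu$:
\begin{enumerate}
\item[(D1)] the scalar $\ii(\omega\cdot\ell+mj)$, for $j\in\Z$;
\item[(D2)] $\ii\,\omega\cdot\ell+\Lambda_j$ on $E_j$, for $j\in\mathbb J$;
\item[(D3)] $Y\mapsto\ii\,\omega\cdot\ell\,Y+\Lambda_{j_1}Y-Y\Lambda_{j_2}$ on
${\rm Hom}(E_{j_2},E_{j_1})$, for $j_1,j_2\in\mathbb J$; here $j:=j_1-j_2$.
\end{enumerate}
Such a map $T=T(\g,X)$ is called a \emph{divisor} if $(\ell,j)\ne0$. Its
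\emph{order} is $\max\{|\ell|,|j|\}$ in the first two cases and
$\max\{|\ell|,|j_1|,|j_2|\}$ in the third. We define
\[
\langle T\rangle:=|\ell|+|j|\ge1\,,\qquad
\Delta_T(\g,X):=\det\big(T/\langle T\rangle\big)\,.
\]
By \eqref{asym} and \eqref{Lambda0}, uniformly in $T$ and in $\g\in\cO$,
\begin{equation}\label{Tsize}
T(\g,X^0)=\ii(\omega^0\cdot\ell+\Omega_\g j)\Id+O(1)\,,\qquad
T(\g,X)-T(\g,X^0)=\langle T\rangle\,B_T(X-X^0)\,,
\end{equation}
where the linear maps $B_T$ are independent of $\g$ and uniformly bounded. So if
$|X-X^0|\le1$, then $T/\langle T\rangle$ is bounded, and Cramer's rule gives
\begin{equation}\label{cramer}
|\Delta_T|\le C\,,\qquad \|T^{-1}\|\le C/|\Delta_T|\,.
\end{equation}
We say that $X$ is \emph{$(N,t)$-nonresonant} at $\g$ if
$|\Delta_T(\g,X)|\ge t$ for all divisors of order at most $N$. There are at most
$CN^{\nu+2}$ of them.

\section{Transversality properties of the divisors}\label{sec:trans}

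\begin{lemma}\label{lem:indep}{\bf (Non-degeneracy)}
The functions $\Omega_\g$ and $\Omega_n$, $n>\bar n$, are linearly independent
on $I$.
\end{lemma}

\begin{proof}
Put $z=\kappa^2$. Then $4\Omega_\g=1-z$ and
$16\Omega_n^2=(n-2-nz)^2-4z^n$. The latter is positive for $1\le\g\le\g_2$, so a
linear relation on $I$ continues analytically to $z=0$. There
\[
4\Omega_n=n-2-nz-\tfrac2{n-2}z^n+O(z^{n+1})\,.
\]
If $n\ge3$ is the smallest index that occurs in the relation, the coefficient of
$z^n$ cannot vanish. So no $\Omega_n$ occurs, and the relation is trivial.
\end{proof}

\begin{lemma}\label{lem:trans}{\bf (Transversality)}
There are an integer $p\ge1$ and $\rho_0>0$ such that
$\max_{0\le d\le p}|\pa_\g^d\,\Delta_T(\g,X^0(\g))|\ge\rho_0$ for all divisors
$T$ and all $\g\in I$.
\end{lemma}

\begin{proof}
Otherwise there are divisors $T_k$, evaluated at $X^0$, and points of $I$ at
which the derivatives of $\Delta_{T_k}$ of orders $0,\dots,k$ are smaller than
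$1/k$. Along a subsequence these points converge, the type and dimension of
$T_k$ are constant, and one of the following cases occurs.

{\sc Case 1:} $\langle T_k\rangle\to\infty$. By \eqref{Tsize} we may assume that
$T_k/\langle T_k\rangle$ converges uniformly on $\cO$ to
$\ii(\omega^0\cdot\bar\ell+\Omega_\g\bar\jmath)\Id$, for some nonzero
$(\bar\ell,\bar\jmath)\in\R^{\nu+1}$.

{\sc Case 2:} $(\ell,j)$ is constant and the order tends to infinity. The type
is then (D3), and $j_1,j_2$ tend to infinity with the same sign. By
\eqref{asym}, $T_k\to\ii(\omega^0\cdot\ell+\Omega_\g j)$ uniformly on $\cO$.

{\sc Case 3:} $T_k=T$ is constant. For type (D1),
$T=\ii(\omega^0\cdot\ell+\Omega_\g j)$. For type (D3), put $\Omega_0:=0$. By
\eqref{spec}, for $\g\in I$ the imaginary part of each eigenvalue of $T$ is one
of the numbers
\[
\omega^0\cdot\ell+\Omega_{j_1}-\Omega_{j_2}+d\,\Omega_\g\,,
\qquad d\in\{0,\pm1,\pm2\}\,.
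\]
Type (D2) is the same with $(j_1,j_2)=(j,0)$. These linear combinations are
nontrivial, because $(\ell,j_1-j_2)\ne0$ and $|j_1|,|j_2|\notin\ST$.

In each case $\Delta_{T_k}$ converges uniformly on $\cO$. By Lemma
\ref{lem:indep} and analyticity, the limit vanishes at only finitely many points
of $I$. But it vanishes to infinite order at the limit point, a contradiction.
\end{proof}

\begin{lemma}\label{lem:meas}{\bf (Resonant sets)}
There is $c_1>0$ with the following property. If $X(\g)$ is a family of normal
forms with $\|X-X^0\|_{C^{p+1}(I)}\le c_1$, then for all divisors $T$ and all
$t>0$,
\[
\big|\{\g\in I:\ |\Delta_T(\g,X(\g))|\le t\}\big|\le Ct^{1/p}\,.
\]
\end{lemma}

\begin{proof}
We may assume $t<\min\{1,\rho_0/4\}$. By \eqref{Tsize} and Lemma
\ref{lem:trans}, the function $\Delta(\g)=\Delta_T(\g,X(\g))$ satisfies
$\|\Delta\|_{C^{p+1}}\le C$ and $\max_{d\le p}|\pa_\g^d\Delta|\ge\rho_0/2$, if
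$c_1$ is small. So $I$ is a union of at most $C$ closed intervals on each of
which $|\pa_\g^dg|\ge\rho_0/4$, for some $d\le p$ and some
$g\in\{{\rm Re}\,\Delta,{\rm Im}\,\Delta\}$. Suppose that $\{|g|\le t\}$ has
measure $\lambda>0$ in such an interval. Then $d\ge1$, and this set contains
$d+1$ points at mutual distances at least $\lambda/d$. The divided difference of
$g$ at these points is at most $Ct\lambda^{-d}$ in modulus, and it equals a
value of $\pa_\g^dg/d!$. Hence $\lambda\le Ct^{1/d}\le Ct^{1/p}$.
\end{proof}

\section{The Newton step}\label{sec:step}

In this section $\g\in\cO$ is fixed. Let $\delta\in(0,\frac14]$, to be chosen in
\eqref{delta}, and let $\e=|\vec a|$ be small in terms of $\delta$. For $k\ge0$
put
\[
\eta_k:=\e^{\frac12(3/2)^k}\,,\qquad N_k:=(\ln\eta_k)^2\,,\qquad
\sigma_k:=\sigma\,\frac{k+2}{k+1}\,.
\]
Thus $\e=\eta_0^2$, $\eta_{k+1}=\eta_k^{3/2}$, and $\sigma_k$ decreases from
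$2\sigma$ to $\sigma$. We may assume $N_0\ge\max\ST$, so that the truncations
$\Pi_{N_k}$ do not cut the block $E_0$. We use the amplitudes
\begin{equation}\label{bn}
b_n:=\max\{a_n,\ \e\eta_0^\delta\}\,,\qquad n\in\ST\,,
\end{equation}
and the linear solution
\[
q^0:=U^0\sum_{n\in\ST}b_n\cos n\theta
=\sum_{n\in\ST}b_n\big(M_n\cos\ph_n\cos n\theta
+M_n^{-1}\sin\ph_n\sin n\theta\big)\,.
\]
By \eqref{Lambda0} and the definition of $U^0$,
\begin{equation}\label{q0}
L^0q^0=0\,,\qquad \pa_{\ph_n}q^0=b_n\,U^0\sin n\theta\,.
\end{equation}

A \emph{state} is a triple $(w,U,X)$. Here $w$ is an even curve, $U$ is an
invertible parity-preserving operator such that $U-\Id$ is an integral operator,
and $X=(\omega,m,Z)$ is a normal form with $Z$ reversing parity. All three are
required to be real when $\g$ is real. The \emph{errors} of the state are
\[
F=F(w,\omega,m)\qquad\text{and}\qquad Q:=U^{-1}LU-\cN\,.
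\]
We shall achieve
\begin{equation}\label{Ek}
\|F\|_{\sigma_k}\le\e\eta_k\,,\qquad\|Q\|_{\sigma_k}\le\eta_k\,.
\end{equation}

\begin{lemma}\label{lem:init}{\bf (Initialization)}
Suppose that $X^0$ is $(N_0,\eta_0^\delta)$-nonresonant at $\g$. Then there is
a state $(w_0,U^0,X^0)$ that satisfies \eqref{Ek} with $k=0$, where
$w_0=\we+V_0$ is holomorphic in $\g$ and
\begin{equation}\label{V0}
V_0\wedge\we'=q^0\,,\qquad \|V_0\|_{\sigma_0,2}\le C\e\eta_0^{-\delta}\,.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{VG} and \eqref{key} at $(\we,\omega^0,\Omega_\g)$, where $F=0$ and
$\nn=\we$, with $q=q^0$, $\hat\omega=0$ and $\hat m=0$. The function
$\we\wedge G=\we\wedge dF[q^0\we]$ is even, has zero average in $\ph$, and is
$O(\e)$ in $\|\cdot\|_{3\sigma}$. By (D1), the equation
$Df=-\Pi_{N_0}(\we\wedge G)$ has an odd solution with
$\|f\|_{3\sigma}\le C\e\eta_0^{-\delta}$. Then $V_0:=q^0\we+f\we'$ is even and
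satisfies \eqref{V0}, by \eqref{smooth}. By \eqref{key} and \eqref{q0},
\[
\|F(w_0,\omega^0,\Omega_\g)\|_{\sigma_0}
\le C\e e^{-\sigma N_0}+C\e^2\eta_0^{-2\delta}\le\e\eta_0\,.
\]
Finally $Q=(U^0)^{-1}R_{w_0}U^0$ has norm at most
$C\e\eta_0^{-\delta}\le\eta_0$.
\end{proof}

All later states will stay near this one, in the sense that
\begin{equation}\label{Bk}
\e^{-1}\|w-w_0\|_{\sigma_k,2}+\|U-U^0\|_{\sigma_k,2}+|X-X^0|\le\eta_0^{1/2}\,.
\end{equation}

\begin{proposition}\label{prop:step}{\bf (Iterative step)}
There is a numerical constant $\tK\ge2$ such that the following holds for all
$k\ge0$, provided $\tK\delta\le\frac12$ and $\e\le\e_0(\delta)$. Let $w_0$ be as
in Lemma \ref{lem:init}. Let $(w,U,X)$ be a state that satisfies \eqref{Ek} and
\eqref{Bk}, with $X$ $(N_k,\eta_k^\delta)$-nonresonant. Then there is a state
$(w_+,U_+,X_+)$ that satisfies \eqref{Ek} with $k+1$ in place of $k$, and
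\begin{equation}\label{incr}
\e^{-1}\|w_+-w\|_{\sigma_{k+1},2}+\|U_+-U\|_{\sigma_{k+1},2}+|X_+-X|
\le\eta_k^{1-\tK\delta}\,.
\end{equation}
If the given state depends holomorphically on $\g$, so does the new one.
\end{proposition}

\begin{proof}
Write $\eta=\eta_k$ and $\Pi=\Pi_{N_k}$. Let
$\sigma_k=s_0>s_1>s_2>s_3=\sigma_{k+1}$ be equally spaced. The notation
$x\lesssim y$ means $x\le\eta^{-\tK\delta}y$, where the numerical constant $\tK$
is increased finitely many times during the proof. For small $\e$, uniformly in
$k$, we have
\[
C(s_0-s_1)^{-2}\le\eta^{-\delta}\,,\qquad e^{-N_k(s_0-s_1)}\le\eta\,.
\]
So, by \eqref{smooth}, passing from one width to the next gives control of two
derivatives up to $\lesssim$, and gains a factor $\eta$ on $\Pi^\perp$. By
\eqref{cramer}, every divisor of order at most $N_k$ has an inverse of norm
$\lesssim1$. These inverses act with the same bound in our norms, because the
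weights are comparable within each block. Finally, \eqref{V0} and \eqref{Bk}
give
\[
\|w-\we\|_{s_0,2}\le C\e\eta_0^{-\delta}\lesssim\e\,,\qquad
\|U^{-1}-(U^0)^{-1}\|_{s_0}\le C\eta_0^{1/2}\,.
\]

\noindent{\sc Step 1: the normal component.} Consider the odd functions
\[
g:=U^{-1}(F\wedge w')\,,\qquad g_n:=U^{-1}(\pa_{\ph_n}w\wedge w')\,,
\quad n\in\ST\,.
\]
By \eqref{V0} and \eqref{Bk},
$\pa_{\ph_n}w\wedge w'=\pa_{\ph_n}q^0+O(\e\eta_0^{1/2})$. Together with
\eqref{q0} and \eqref{bn} this gives
\begin{equation}\label{gn}
\|g\|_{s_0}\le C\e\eta\,,\qquad
\|b_n^{-1}g_n-\sin n\theta\|_{s_0}\le C\eta_0^{\frac12-\delta}\,.
\end{equation}
We look for $\hat\omega$ and an even function $h=\Pi h$ such that
\begin{equation}\label{hom1}
\cN h+\Pi\Big(g+\sum_{n\in\ST}\hat\omega_ng_n\Big)=0\,.
\end{equation}
Let $\pi_0$ denote the average in $\ph$ followed by the projection on $E_0$. We
take $\pi_0h=\sum_{n=1}^{\bar n}h_n\cos n\theta$. The $\pi_0$ component of
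\eqref{hom1} is then
\begin{equation}\label{res}
\sum_{n=1}^{\bar n}h_n\,\Lambda_0\cos n\theta
+\sum_{n\in\ST}(b_n\hat\omega_n)\,\pi_0(b_n^{-1}g_n)=-\pi_0g\,.
\end{equation}
Every term is odd, so it lies in the span of the $\bar n+\nu$ functions
$\sin n\theta$ with $1\le n\le\bar n$ or $n\in\ST$. Thus \eqref{res} is a square
linear system for the unknowns $h_n$ and $b_n\hat\omega_n$. By \eqref{A},
\eqref{Bk} and \eqref{gn}, its matrix is within $C\eta_0^{1/4}$ of the diagonal
matrix with entries $-\mu_1^-,\dots,-\mu_{\bar n}^-,1,\dots,1$. These entries
are bounded away from zero. So there is a unique solution, and it is
$O(\e\eta)$. By \eqref{bn}, $|\hat\omega|\lesssim\eta$.

It follows that $\|g+\sum\hat\omega_ng_n\|_{s_0}\lesssim\e\eta$. All the other
components of \eqref{hom1} are solved by inverting divisors (D2), and we obtain
$\|h\|_{s_0}\lesssim\e\eta$. Put $q:=Uh$. Since $LU=U(\cN+Q)$,
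\begin{equation}\label{normal}
\big\|Lq+(F+\hat\omega\cdot\pa_\ph w)\wedge w'\big\|_{s_1}
=\Big\|U\Big(Qh+\Pi^\perp\big(g+\textstyle\sum\hat\omega_ng_n\big)\Big)
\Big\|_{s_1}\lesssim\e\eta^2\,.
\end{equation}

\noindent{\sc Step 2: the tangential component.} We have
$\|q\nn\|_{s_1,2}\lesssim\e\eta$ and $\|\pa_\ph w\|_{s_0}\lesssim\e$. So the
function $G$ in \eqref{VG} satisfies $\|G\|_{s_1}\lesssim\e\eta$. Let $-\hat m$
be the average of $\nn\wedge G$ on $\T^{\nu+1}$. Inverting divisors (D1), we
find $f=\Pi f$ with zero average such that
\[
Df+\hat m+\Pi(\nn\wedge G)=0\,,\qquad \|f\|_{s_1}+|\hat m|\lesssim\e\eta\,.
\]
Put $V:=q\nn+fw'$ and $w_+:=w+V$. Then $\|V\|_{s_2,2}\lesssim\e\eta$.

We now estimate \eqref{key} in $\|\cdot\|_{s_2}$. The first term is controlled
by \eqref{normal}. The second equals $\big(\Pi^\perp(\nn\wedge G)\big)w'$. Each
term of the second line is bounded by the product of a factor $\lesssim\e\eta$
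and a factor $\lesssim\eta$. Hence
\begin{equation}\label{Fplus}
\|F(w_+,\omega+\hat\omega,m+\hat m)\|_{s_2}\lesssim\e\eta^2\,.
\end{equation}

\noindent{\sc Step 3: the frame.} The new linearized operator is
$L_+=L+\hat D+R_{w_+}-R_w$. Therefore
\[
U^{-1}L_+U=\cN+\hat D+\widetilde Q\,,\qquad
\widetilde Q:=Q+U^{-1}\big([\hat D,U]+(R_{w_+}-R_w)U\big)\,,
\]
and $\|\widetilde Q\|_{s_2}\lesssim\eta$ by Lemma \ref{lem:an}. Let $\hat Z$ be
the $\ph$-average of the block-diagonal part of $\Pi\widetilde Q$. Inverting
divisors (D3), we find an integral operator $Y=\Pi Y$, whose block-diagonal part
has zero average, such that
\[
[\cN,Y]+\Pi\widetilde Q=\hat Z\,,\qquad
\|Y\|_{s_3,2}+\|\hat Z\|_{s_2}\lesssim\eta\,.
\]
Put $U_+:=U(\Id+Y)$ and $X_+:=X+(\hat\omega,\hat m,\hat Z)$, so that
$\cN_+=\cN+\hat D+\hat Z$. Expanding the products gives
\begin{equation}\label{Qplus}
Q_+=(\Id+Y)^{-1}\big([\hat D,Y]+\Pi^\perp\widetilde Q+\widetilde QY-Y\hat Z\big)
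\,,\qquad \|Q_+\|_{s_3}\lesssim\eta^2\,.
\end{equation}
Since $\eta^{2-\tK\delta}\le\eta_{k+1}$, estimates \eqref{Fplus} and
\eqref{Qplus} give \eqref{Ek} at the level $k+1$. The bounds on $V$, $Y$,
$\hat\omega$, $\hat m$ and $\hat Z$ give \eqref{incr}.

\smallskip\noindent{\sc Step 4: symmetries.} The reflection
$(\ph,\theta)\mapsto(-\ph,-\theta)$ and complex conjugation both map
$e^{\ii\ell\cdot\ph}E_j$ onto $e^{-\ii\ell\cdot\ph}E_{-j}$. So they commute with
$\Pi$, with $\pi_0$ and with the block-diagonal average. The operators $D$,
$\cN$, $Q$ and $\widetilde Q$ reverse parity, and each linear equation above has
a unique solution with the stated normalization. It follows in turn that $h$ and
$q$ are even, $G$ and $f$ are odd, $V$ is even, $\hat Z$ reverses parity and $Y$
preserves it. In the same way, all these objects and $\hat\omega,\hat m$ are
real when $\g$ is real. Each operation that we used preserves holomorphic
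dependence on $\g$.
\end{proof}

\section{Measure estimates and proof of the theorems}\label{sec:end}

With $p$ as in Lemma \ref{lem:trans} and $\tK$ as in Proposition
\ref{prop:step}, we fix
\begin{equation}\label{delta}
\delta:=\frac1{4(\tK+6p+6)}\,,\qquad r_k:=\eta_k^{6\delta}\,.
\end{equation}

\begin{proposition}\label{prop:iter}{\bf (Iteration)}
For small $\e$ there are families of normal forms $\widetilde X_k$ on $I$,
$k\ge0$, with $\|\widetilde X_k-X^0\|_{C^{p+1}(I)}\le\eta_0^{1/2}$, for which
the following holds. Define the compact sets $\cG_{-1}:=I$ and
\begin{equation}\label{Gk}
\cG_k:=\big\{\g\in\cG_{k-1}:\ \widetilde X_k(\g)\ \text{is
$(N_k,2\eta_k^\delta)$-nonresonant at }\g\big\}\,.
\end{equation}
On $\cO_k:=\{\g\in\C:{\rm dist}(\g,\cG_k)<r_k\}$ there is a holomorphic family
of states $(w_k,U_k,X_k)$ that satisfies \eqref{Ek} and \eqref{Bk}, such that
$X_k$ is $(N_k,\eta_k^\delta)$-nonresonant on $\cO_k$ and $X_k=\widetilde X_k$
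on $\cG_k$. Moreover $\widetilde X_k$ converges in $C^{p+1}(I)$, and consecutive
states satisfy \eqref{incr}.
\end{proposition}

\begin{proof}
Take $\widetilde X_0=X_0=X^0$. The functions $\Delta_T(\g,X^0(\g))$ are
holomorphic and uniformly bounded on $\cO$. So they vary by at most
$Cr_0\le\eta_0^\delta$ on each disc of radius $r_0$ centered on $I$. Thus $X^0$
is $(N_0,\eta_0^\delta)$-nonresonant on $\cO_0$, and Lemma \ref{lem:init} gives
the first state.

Given the state at the level $k$, Proposition \ref{prop:step} produces
$(w_{k+1},U_{k+1},X_{k+1})$ on $\cO_k$. The increments \eqref{incr} are at most
$\eta_k^{3/4}$, and $C\sum_k\eta_k^{3/4}\le\eta_0^{1/2}$ for small $\e$. So
\eqref{Bk} holds at the level $k+1$.

By mollifying a characteristic function, choose a smooth $\chi_k:\R\to[0,1]$
that equals $1$ on $\cG_k$, vanishes at distance at least $r_k/2$ from $\cG_k$,
and satisfies $|\pa_\g^d\chi_k|\le Cr_k^{-d}$ for $d\le p+1$. On $I$ put
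\[
\widetilde X_{k+1}:=\widetilde X_k+\chi_k\,(X_{k+1}-X_k)\,.
\]
Then $\widetilde X_{k+1}=X_{k+1}$ on $\cG_k$. By Cauchy's estimates and
\eqref{delta},
\[
\|\widetilde X_{k+1}-\widetilde X_k\|_{C^{p+1}(I)}
\le Cr_k^{-p-1}\eta_k^{1-\tK\delta}=C\eta_k^{3/4}\,.
\]
This gives the bound on $\widetilde X_{k+1}$ and the convergence.

Finally, $\Delta_T(\g,X_{k+1}(\g))$ is holomorphic on $\cO_k$ and bounded by
$C$, by \eqref{cramer}. On a disc of radius $r_{k+1}$ centered on $\cG_{k+1}$ it
therefore varies by at most
$Cr_{k+1}/r_k=C\eta_{k+1}^{2\delta}\le\eta_{k+1}^\delta$. By \eqref{Gk},
$X_{k+1}$ is $(N_{k+1},\eta_{k+1}^\delta)$-nonresonant on $\cO_{k+1}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm}.}

\smallskip\noindent{\sc The set of aspect ratios.} Let $\widetilde\omega(\g)$ be
the first component of $\widetilde X_\infty:=\lim\widetilde X_k$, so that
$|\widetilde\omega-\omega^0|\le\eta_0^{1/2}$. Put $\tau:=p\nu$ and
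\[
\cG:=\Big\{\g\in\bigcap_{k\ge0}\cG_k:\ |\widetilde\omega(\g)\cdot\ell|\ge
\e|\ell|^{-\tau}\ \text{ for all }\ell\ne0\Big\}\,.
\]
Apply Lemma \ref{lem:meas} to each $\widetilde X_k$ and the divisors of order at
most $N_k$. Apply it also to $\widetilde X_\infty$ and the divisors (D1) with
$j=0$, for which $\Delta_T=\ii\widetilde\omega\cdot\ell/|\ell|$. We obtain
\[
|I\setminus\cG|\le C\sum_{k\ge0}N_k^{\nu+2}\eta_k^{\delta/p}
+C\sum_{\ell\ne0}\big(\e|\ell|^{-\tau-1}\big)^{1/p}\le\e^{c}\,,
\qquad c:=\frac{\delta}{4p}\,,
\]
for small $\e$. Statement (a) holds on $\cG$.

\smallskip\noindent{\sc The solution.} Fix $\g\in\cG$. By \eqref{incr}, $w_k$
converges in $\|\cdot\|_{\sigma,2}$ to a real even curve $w=\we+V$, and $m_k$
converges to a real number $m$. By \eqref{Ek}, $F(w,\widetilde\omega,m)=0$. So
$w(\widetilde\omega t,\theta)$ solves \eqref{CD} with $\Omega=\Omega_\g$.

It remains to write this curve as a radial graph. Put $\alpha:=V\wedge\we'$ and
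$\beta:=\we\wedge V$, so that $w=(1+\alpha)\we+\beta\we'$. The function $\alpha$
is even and $\beta$ is odd. By \eqref{V0} and \eqref{Bk},
\[
\|\alpha-q^0\|_\sigma\le C\e\eta_0^{1/2}\,,\qquad
\|\beta\|_\sigma\le C\e\eta_0^{-\delta}\,.
\]
Since $\we(\theta+\phi)=\we(\theta)\cos\phi+\we'(\theta)\sin\phi$, we have
\[
w=(1+2\zeta)^{\frac12}\,\we(\theta+\phi)\,,\qquad
\zeta:=\alpha+\tfrac12(\alpha^2+\beta^2)\,,\qquad
\phi:=\arctan\frac\beta{1+\alpha}\,.
\]
By the contraction principle, $\theta\mapsto\theta+\phi(\ph,\theta)$ has an
inverse $\theta\mapsto\theta+\breve\phi(\ph,\theta)$, where $\breve\phi$ is real
analytic, odd and $O(\e\eta_0^{-\delta})$ on the complex strip of width
$\sigma/2$. The function
$\xi(\ph,\theta):=\zeta(\ph,\theta+\breve\phi(\ph,\theta))$ is real analytic and
even, and $(1+2\xi)^{1/2}\we$ is a reparametrization of $w$. Hence
$\xi(\widetilde\omega t,\theta)$ solves \eqref{radial}. The quadratic terms in
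$\alpha,\beta,\breve\phi$ are $O(\e^2\eta_0^{-2\delta})$, so
\begin{equation}\label{xifinal}
\xi=q^0+O(\e\eta_0^{1/2})\qquad\text{on the strip of width }\sigma/2\,.
\end{equation}

The right side of \eqref{radial} has zero average in $\theta$: the first term is
a derivative, and the integrand of the second is antisymmetric in
$(\theta,\vartheta)$. As $\widetilde\omega$ is nonresonant, the $\theta$-average
of $\xi$ is a constant $\bar\xi$, and $\bar\xi=O(\e\eta_0^{1/2})$ by
\eqref{xifinal}. We dilate the curve, replacing $1+2\xi$ by
$(1+2\xi)/(1+2\bar\xi)$. This gives a solution with zero average that still
satisfies \eqref{xifinal}. Finally $|b_n-a_n|\le\e\eta_0^\delta$, so
${\rm r}=O(\e^{1+\delta/2})$ on the strip. Cauchy's estimates give (b). \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm0}.}
Choose for $\ST$ any $\nu$ integers $n$ with $\underline\g_n>\g_2$. Remove from
$[\g_1,\g_2]$ the open $\varrho$-neighborhoods of the finitely many points
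$\underline\g_n$ that it contains. Up to isolated points, what remains is a
finite union of intervals, and Theorem \ref{thm} applies to each of them. Now
let $\varrho\to0$ sufficiently slowly as $\vec a\to0$. \qed

\end{document}
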